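\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dr}{drop}
\DeclareMathOperator{\spt}{spt}

\begin{document}
\title{Pinned Distance Sets of Positive Length for Semi-Regular Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E\subseteq\R^2$ be an analytic set of packing dimension $D>1$. We show that $E$ has many pinned distance sets of positive Lebesgue measure as soon as
\[
\dim_H(E)>1+\frac{2(D-1)(3-D)}{10-3D+\sqrt{D^2-20D+52}}.
\]
This holds, for instance, when $D-1\leq 3.186\,(\dim_H(E)-1)$. The range strictly contains the one in which Fiedler and Stull obtained full Hausdorff dimension and the one in which Gan, Liu and Wu obtained positive measure. Below the threshold, we improve the Fiedler--Stull dimension bound. We also treat distances between two sets, only one of which is semi-regular.
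\end{abstract}

\maketitle

\section{Introduction}

For $E\subseteq\R^2$ and $x\in\R^2$, the distance set of $E$ and its distance set pinned at $x$ are
\[
\Delta E=\{|y-z|:y,z\in E\},\qquad \Delta_xE=\{|x-y|:y\in E\}.
\]
Falconer's conjecture asserts that $\Delta E$ has positive length when $E$ is compact and $\dim_H(E)>1$. A proof was recently released by OpenAI \cite{OAI}; see also \cite{ILLLR}. That result does not produce a pin. For positive length of $\Delta_xE$ with $x\in E$, the best threshold in the literature is $5/4$, due to Guth, Iosevich, Ou and Wang \cite{GIOW}. Assuming only $\dim_H(E)>1$, Stull \cite{Stull} found pins with $\dim_H(\Delta_xE)\geq 3/4$, and Iosevich and Yavicoli \cite{IY} raised this to $0.7813\ldots$.

More is known when the packing dimension $D=\dim_P(E)$ is controlled. Shmerkin \cite{Shm} obtained pinned distance sets of dimension one when $D=\dim_H(E)>1$, and Keleti and Shmerkin \cite{KS} allowed a gap between the two dimensions. Fiedler and Stull \cite[Theorem 1]{FS} proved that, if $1<d<\dim_H(E)$, all $x\in E$ outside a set of dimension at most $d$ satisfy
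\begin{equation}\label{eq:FS}
\dim_H(\Delta_xE)\geq\min\left\{1,\ d\left(1-\frac{D-d}{2D-4(d-1)-\frac{(d-1)(2-d)}{D-1}}\right)\right\}.
\end{equation}
(We have rearranged their expression.) This gives full dimension when
\[
D-1<\tfrac{3+\sqrt5}{2}(d-1)=2.618\ldots(d-1).
\]
Liu \cite{Liu} obtained positive length when $D=\dim_H(E)>1$. Gan, Liu and Wu \cite{GLW} extended this to compact sets for which $d=\dim_H(E)>1$ satisfies
\begin{equation}\label{eq:GLW}
d>\frac32-\frac1{2D}\qquad\text{and}\qquad (D-d)(3-2d^2)<(d-1)^2(d+1).
\end{equation}
Near $d=1$, the second condition requires $D-d=O((d-1)^2)$.

Our main theorem strengthens both \eqref{eq:FS} and \eqref{eq:GLW}. For $1<D\leq2$, put
\[
\theta(D)=1+\frac{2(D-1)(3-D)}{10-3D+\sqrt{D^2-20D+52}}.
\]

\begin{thm}\label{thm:main}
Let $E\subseteq\R^2$ be analytic with $\dim_H(E)>1$, and let $D=\dim_P(E)$.
\begin{enumerate}
\item[(a)] If $\dim_H(E)>\theta(D)$, then $\Delta_xE$ has positive Lebesgue measure for all $x\in E$ outside a set of Hausdorff dimension at most $\theta(D)$.
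\item[(b)] If $1<d<\dim_H(E)$, then for all $x\in E$ outside a set of Hausdorff dimension at most $d$,
\[
\dim_H(\Delta_xE)\geq s(d,D):=\min\left\{1,\ d\left(1-\frac{D-d}{2D-2(d-1)}\right)\right\}.
\]
\end{enumerate}
\end{thm}

Comparing denominators shows that $s(d,D)$ exceeds the bound \eqref{eq:FS} whenever the latter is less than one. Part (a) has the following simpler consequence, in which $D-d$ may be of the same order as $d-1$.

\begin{cor}\label{cor:linear}
Let $E\subseteq\R^2$ be analytic with $\dim_H(E)>1$ and
\[
\dim_P(E)-1\leq\frac{7+\sqrt{33}}4\,(\dim_H(E)-1)=3.186\ldots(\dim_H(E)-1).
\]
Then $\Delta_xE$ has positive Lebesgue measure for all $x\in E$ outside a set of dimension less than $\dim_H(E)$.
\end{cor}

We check in Section 4 that $\theta(D)<\frac32-\frac1{2D}$ for $1<D<2$, so (a) improves on \eqref{eq:GLW} for each such $D$. The table lists the three thresholds for $\dim_H(E)$, rounded to three places.

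\begin{center}
\begin{tabular}{l|ccccc}
$D$ & 1.1 & 1.25 & 1.5 & 1.75 & 2\\ \hline
\cite{FS}, full dimension & 1.038 & 1.095 & 1.191 & 1.286 & 1.382\\
\cite{GLW}, positive length & 1.080 & 1.141 & 1.179 & 1.214 & 1.250\\
Theorem \ref{thm:main}, positive length & 1.031 & 1.075 & 1.144 & 1.203 & 1.250
\end{tabular}
\end{center}

Theorem \ref{thm:main} is the case $X=Y=E$ of a statement about two sets.

\begin{thm}\label{thm:two}
Let $1<D\leq2$. Let $X,Y\subseteq\R^2$ have packing dimension at most $D$, with $Y$ analytic.
\begin{enumerate}
\item[(a)] If $\dim_H(Y)>\theta(D)$, then $\dim_H\{x\in X:|\Delta_xY|=0\}\leq\theta(D)$.
\item[(b)] If $1<d\leq\dim_H(Y)$, then $\dim_H\{x\in X:\dim_H(\Delta_xY)<s(d,D)\}\leq d$.
\end{enumerate}
\end{thm}

The argument also applies when only one set is semi-regular. Under the hypothesis of the next theorem, \cite{FS} gives full dimension outside a set of pins of dimension one. We obtain positive length and a smaller exceptional set.

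\begin{thm}\label{thm:Y}
Let $Y\subseteq\R^2$ be analytic, with $d=\dim_H(Y)>1$ and $D=\dim_P(Y)<2d-1$. Then
\[
\dim_H\{x\in\R^2:|\Delta_xY|=0\}\leq 2+D-2d<1.
\]
\end{thm}

Regular pin sets were treated in \cite{FS} and \cite{Liu}. Our last theorem permits an explicit amount of irregularity.

\begin{thm}\label{thm:X}
Let $1<d\leq D\leq2$ and $\dim_P(X)\leq D$. If $Y\subseteq\R^2$ is analytic and
\[
\dim_H(Y)>1+\frac{D-d}{\min\{2D-1,\ 4D-2d-2\}},
\]
then $\dim_H\{x\in X:|\Delta_xY|=0\}\leq d$.
\end{thm}

These results fall short of the pinned Falconer conjecture, which predicts that $\theta(D)$ can be replaced by $1$. At $D=2$, part (a) of Theorem \ref{thm:main} only recovers $5/4$. As $d\to1$, the bound in (b) has the same limit $\frac{D+1}{2D}$ as \eqref{eq:FS}, and for $D$ near $2$ that limit is below the bound of \cite{IY}.

The paper is organized as follows. Section 2 attaches a Lipschitz profile to a typical point of a measure. Profiles play the part of the complexity functions of \cite{FS}. We use measures because effective dimension does not detect positive length.

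Section 3 bounds the $L^1$ norm of a single frequency band of a pinned distance measure. The multiscale $L^2$ orthogonality used there, with heavy tubes removed, follows the ideas of \cite{GIOW,Liu,GLW}. We allow each step to lose a factor, which is recorded by a version of the total drop of Keleti and Shmerkin \cite{KS}. We also stop the iteration at an intermediate scale of $Y$ and sum the remaining pieces in $L^1$. This is how the packing dimensions of both sets enter.

Section 4 chooses the stopping scale. One candidate can be reached with no loss, and it alone yields the numerical range of \cite{FS}. The main observation is that a second candidate, at most half as deep, can be reached at a controlled cost, and that the two cannot both be unfavorable.

Section 5 deduces Theorem \ref{thm:two}, and Section 6 proves Theorems \ref{thm:Y} and \ref{thm:X}.

\begin{remark}
Apart from standard facts such as Frostman's lemma, the only result used without proof is Orponen's radial projection theorem. A reader interested only in positive length can skip Proposition \ref{prop:slope} and Section 5.3.
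\end{remark}

\section{Preliminaries}

\subsection{Admissible pairs of measures}
Let $\cD_k$ be the family of half-open dyadic squares of side $2^{-k}$, and let $Q_k(x)$ be the one containing $x$. The center of a square $Q$ is $y_Q$.

For $0<d\leq D\leq2$, a \emph{$(d,D)$-measure} is a compactly supported Borel probability measure such that, for some $C$ and all $k\geq 0$, every square of $\cD_k$ has mass at most $C2^{-dk}$, and at most $C2^{Dk}$ of them have positive mass.

A pair $(\mu,\nu)$ is \emph{admissible}, with parameters $(d_x,D_x,d_y,D_y)$, if:
\begin{itemize}
\item $\mu$ is a $(d_x,D_x)$-measure and $\nu$ is a $(d_y,D_y)$-measure;
\item $d_y>1$ and $d_x+d_y>2$;
\item $\mu(U)=\nu(V)=1$ for some $U,V\in\cD_0$ at distance at least $100$.
\end{itemize}
Pins are drawn from $\mu$. We write $e(x,y)=(y-x)/|y-x|$.

\begin{thm}[Orponen {\cite[Section 3]{Orp}}]\label{thm:orp}
Let $\mu,\nu$ be finite measures on $\R^2$ with disjoint compact supports. Suppose that $\nu$ has finite $s$-energy and $\mu$ has finite $t$-energy, where $s>1$ and $s+t>2$. Let $\pi_x\nu$ be the image of $\nu$ under $e(x,\cdot)$. Then, for some $p>1$,
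\[
\int\|\pi_x\nu\|_{L^p(S^1)}^p\,d\mu(x)<\infty.
\]
\end{thm}

This applies to every admissible pair. When $d_x>1$, it also applies with the two measures interchanged.

Throughout, $n$ is a large integer. Constants may depend on the measures and on fixed parameters such as $\ve$ and $\eta$, but not on $n$ or on scales between $0$ and $n$. A quantity is \emph{negligible} if it is $O(2^{-\rho n})$ for some $\rho>0$. A set is negligible if its measure is.

\subsection{Profiles}
Let $\cF(d,D)$ be the set of $1$-Lipschitz functions $u:[0,1]\to\R$ with
\[
(d-1)t\leq u(t)\leq(D-1)t.
\]
It is compact in the uniform norm. A point $x$ has \emph{$\mu$-profile $u$}, at precision $n$ and with error $\eta$, if for all integers $0\leq k\leq n$,
\begin{equation}\label{eq:profile}
2^{-k-nu(k/n)-\eta n}\leq\mu(Q_k(x))\leq\mu(B(x,2^{1-k}))\leq2^{-k-nu(k/n)+\eta n}.
\end{equ\end{equation}

\begin{lem}\label{lem:profile}
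Let $\mu$ be a $(d,D)$-measure carried by one square of $\cD_0$, and let $\eta>0$. There is a finite set $\mathcal N\subseteq\cF(d,D)$, independent of $n$, such that all $x$ outside a negligible set have a profile in $\mathcal N$ with error $\eta$.
\end{lem}

\begin{proof}
Put $\delta=\eta/10$ and $a(k)=-\log_2\mu(Q_k(x))$. Then $a$ is nondecreasing and $a(k)\geq dk-C$. Outside a set of measure $O(n^22^{-\delta n})$ we have, for all $k\leq l\leq n$,
\[
a(l)-a(k)\leq2(l-k)+\delta n,\qquad a(k)\leq Dk+\delta n,\qquad \mu(5Q_k(x))\leq2^{\delta n}\mu(Q_k(x)).
\]
Each of these follows by summing the masses of the squares on which it fails.

The function $a_1(k)=\min_{i\leq k}(a(i)+2(k-i))$ has increments in $[0,2]$ and is within $\delta n$ of $a$. Let $a_2(k)$ be the median of $dk$, $a_1(k)$ and $Dk$. It also has increments in $[0,2]$, and $|a_2-a|\leq2\delta n+C$. The piecewise linear function with value $(a_2(k)-k)/n$ at $k/n$ belongs to $\cF(d,D)$. Any finite $\delta$-net of $\cF(d,D)$ therefore serves as $\mathcal N$.
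\end{proof}

Given an admissible pair, $\eta>0$, $u\in\cF(d_x,D_x)$ and $v\in\cF(d_y,D_y)$, we use the following notation.
\begin{itemize}
\item $X_n\subseteq U$ is the set of points with $\mu$-profile $u$.
\item $Y_n\subseteq V$ is the set of points with $\nu$-profile $v$.
\item $\sigma_x$ is the image of $\nu|_{Y_n}$ under $y\mapsto|x-y|$.
\end{itemize}
By Lemma \ref{lem:profile}, boundedly many products $X_n\times Y_n$ cover $U\times V$ up to a $\mu\times\nu$-negligible set.

\subsection{Light strips}
The \emph{drop} of a profile on an interval is
\[
\dr_u[s,t]=u(s)-\min_{[s,t]}u.
\]
Let $S_l(x,e)$ be the $C_02^{-l}$-neighborhood of the line through $x$ with direction $e$. Here $C_0$ is a large constant depending on the distance between $U$ and $V$.

Call $(x,y)\in X_n\times Y_n$ \emph{pin-good} if, for all $0\leq k\leq l\leq n$,
\begin{equation}\label{eq:pingood}
\mu\big(Q_k(x)\cap S_l(x,e(x,y))\big)\leq2^{k-l+n\dr_u[k/n,l/n]+3\eta n}\mu(Q_k(x)).
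\end{equation}
Call it \emph{source-good} if, for all such $k$ and $l$,
\begin{equation}\label{eq:sourcegood}
\nu\big(Q_k(y)\cap S_l(y,e(x,y)^\perp)\big)\leq2^{k-l+n\dr_v[k/n,l/n]+3\eta n}\nu(Q_k(y)).
\end{equation}

\begin{lem}\label{lem:good}
Outside a negligible set, every pair in $X_n\times Y_n$ is pin-good. If $d_x>1$, the same holds for source-good.
\end{lem}

\begin{proof}
Fix $x\in X_n$ and $k\leq l$, and let $u_*=\min_{[k/n,l/n]}u$. A point $x'$ lies in $S_l(x,e)$ for a set of directions $e$ of length $O(2^{-l}/|x-x'|)$. Hence
\[
\int_{S^1}\mu(Q_k(x)\cap S_l(x,e))\,de\lesssim\sum_{i=k}^l2^{i-l}\mu(B(x,2^{1-i}))\lesssim n2^{-l-nu_*+\eta n}.
\]
By Markov's inequality and the lower bound in \eqref{eq:profile}, the directions violating \eqref{eq:pingood} for some $k,l$ form a set $\Theta_x$ of length $O(n^32^{-\eta n})$. H\"older's inequality gives $\pi_x\nu(\Theta_x)\leq\|\pi_x\nu\|_p|\Theta_x|^{1-1/p}$. Integrating in $x$ and using Theorem \ref{thm:orp} proves the first claim. The second is proved in the same way, with the measures interchanged.
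\end{proof}

\section{A projection theorem at one frequency}

Fix an even Schwartz function $\phi$ on $\R$ whose transform $\hat\phi(r)=\int e^{-irt}\phi(t)\,dt$ equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Put
\[
\phi_m(t)=2^m\phi(2^mt),\qquad P_m\sigma=(\phi_m-\phi_{m-1})*\sigma.
\]
We seek a condition on $u$ and $v$ under which $P_m\sigma_x$ is small in $L^1$.

Let $0<b\leq t\leq1$. A \emph{chain} from $b$ to $t$ is a sequence $b=b_0\leq\dots\leq b_N=t$ with $b_{i+1}\leq2b_i$. The \emph{cost} of the step from $b_i$ to $b_{i+1}$ is $\dr_u[t-b_{i+1},t-b_i]$. Let $T_t(b)$ be the infimum of the total cost over all chains from $b$ to $t$.

Raising the left endpoint of a step does not increase its cost, and no step costs more than its length. Thus $T_t$ is nonincreasing and $1$-Lipschitz, and we extend it continuously to $b=0$.

Drops are subadditive over adjacent intervals, so two steps can be merged whenever $b_{i+2}\leq2b_i$. It therefore suffices to use chains with
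\begin{equation}\label{eq:length}
N\leq2\log_2(t/b)+2.
\end{equation}
Define the \emph{gain} at $t$ by
\[
g(t)=v(t)-\min_{0\leq b\leq t}\big(v(b)+T_t(b)\big).
\]

\begin{thm}\label{thm:proj}
For each $\ve>0$ there is $\eta_0(\ve)>0$ with the following property. Let $(\mu,\nu)$ be admissible and $\eta\leq\eta_0(\ve)$. Then
\[
\int_{X_n}\|P_m\sigma_x\|_1\,d\mu(x)
\]
is negligible, uniformly over $1\leq m\leq n$ with $g(m/n)\geq\ve$.
\end{thm}

\subsection{One step of a chain}
The next lemma passes from a square to its subsquares. It is a form of the ball inflation in \cite{Liu,GLW}. We prove it with power series and the large sieve, which avoids wave packets.

\begin{lem}\label{lem:step}
Let $0\leq k\leq l\leq\min\{2k,m\}$. There are Borel functions $h_\alpha:V\to[-1,1]$, indexed by $\alpha\in\N^4$ and depending only on $k$ and $l$, for which the following holds.

Let $B\subseteq U$ be in $\cD_{m-l}$, let $Q\subseteq V$ be in $\cD_k$, and let $J\subseteq[2^{m-1},2^{m+1}]$ be an interval of length $2^{l-1}$. Let $G\subseteq B$ be a Borel set which meets every sector with vertex $y_Q$ and aperture $2^{k-m}$ in $\mu$-measure at most $A2^{k-l}\mu(B)$. Then, for every complex measure $\tau$ on $Q$,
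\begin{multline*}
\int_J\int_G\Big|\int_Qe^{ir|x-y|}\,d\tau(y)\Big|^2d\mu(x)\,dr\\
\lesssim A\sum_\alpha2^{-|\alpha|}\sum_{\substack{Q'\in\cD_l\\Q'\subseteq Q}}\int_J\int_B\Big|\int_{Q'}e^{ir|x-y|}h_\alpha(y)\,d\tau(y)\Big|^2d\mu(x)\,dr.
\end{multline*}
\end{lem}

\begin{proof}
For $\alpha=(\alpha',\alpha'')\in\N^2\times\N^2$, let
\[
h_\alpha(y)=\big(2^k(y-y_{Q_k(y)})\big)^{\alpha'}\big(2^l(y-y_{Q_l(y)})\big)^{\alpha''}.
\]
We may assume $\mu(B)>0$. Fix $(x_0,r_0)\in B\times J$, and for $(x,r)\in B\times J$ put
\[
\Psi(y)=r|x-y|-r_0|x_0-y|.
\]
Since $U$ and $V$ are far apart, $\Psi$ extends holomorphically to the polydisc of radius $4$ about $y_Q$ in $\mathbb C^2$. It is $O(2^l)$ there, because $|r-r_0|+2^m|x-x_0|\lesssim2^l$. Write
\[
\Psi(y)=\Psi(y_Q)+\xi\cdot(y-y_Q)+R(y),\qquad \xi=\xi(x,r)=r\,e(x,y_Q)-r_0\,e(x_0,y_Q).
\]
Cauchy's estimates give $|\xi|\lesssim2^l$, and $|R|\lesssim2^{l-2k}\leq1$ on the polydisc of radius $2^{1-k}$.

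Expand $e^{iR(y)}$ in powers of $2^k(y-y_Q)$. On each $Q'$, expand $e^{i\xi\cdot(y-y_{Q'})}$ in powers of $2^l(y-y_{Q'})$. The coefficients are $O(2^{-|\alpha'|})$ and $O(2^{-|\alpha''|})$ respectively, and they do not depend on $Q'$. By Cauchy--Schwarz,
\begin{equation}\label{eq:expand}
\Big|\int_Qe^{ir|x-y|}\,d\tau(y)\Big|^2\lesssim\sum_\alpha2^{-|\alpha|}\,|p_\alpha(\xi(x,r))|^2,
\end{equation}
where
\[
p_\alpha(\xi)=\sum_{Q'}a_{\alpha,Q'}e^{i\xi\cdot(y_{Q'}-y_Q)},\qquad a_{\alpha,Q'}=\int_{Q'}e^{ir_0|x_0-y|}h_\alpha(y)\,d\tau(y).
\]

Cover the disc $|\xi|\lesssim2^l$ by grid squares $\omega$ of side $2^k$. The condition $\xi(x,r)\in\omega$ confines $r$ to an interval of length $O(2^k)$, and it confines $x$ to $O(1)$ of the sectors in the statement. Thus
\begin{equation}\label{eq:omega}
(\mu\times dr)\{(x,r)\in G\times J:\xi(x,r)\in\omega\}\lesssim A2^{2k-l}\mu(B).
\end{equation}

By Sobolev's inequality,
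\[
\sup_\omega|p_\alpha|^2\lesssim2^{-2k}\sum_{|\beta|\leq2}2^{2k|\beta|}\int_\omega|\partial^\beta p_\alpha|^2.
\]
The frequencies $y_{Q'}-y_Q$ have length at most $2^{-k}$ and lie in a translate of $2^{-l}\Z^2$. The corresponding exponentials are orthogonal on every square of side $2\pi2^l$ with sides parallel to the axes. Therefore
\[
\sum_\omega\sup_\omega|p_\alpha|^2\lesssim2^{2l-2k}\sum_{Q'}|a_{\alpha,Q'}|^2.
\]
Together with \eqref{eq:expand} and \eqref{eq:omega}, this bounds the left side of the lemma by a constant times
\[
A\,|J|\,\mu(B)\sum_\alpha2^{-|\alpha|}\sum_{Q'}|a_{\alpha,Q'}|^2.
\]
Now average over $(x_0,r_0)\in B\times J$ with respect to $\mu\times dr$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:proj}}
Let $t=m/n$, and choose $b$ with $v(b)+T_t(b)\leq v(t)-\ve$. Since $v$ is $1$-Lipschitz, $t-b\geq\ve$. Put $b_0=b+\ve/2$. There is a chain $b_0\leq\dots\leq b_N=t$ whose step costs $c_i$ satisfy
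\begin{equation}\label{eq:chain}
v(b_0)+\sum_{i<N}c_i\leq v(t)-\ve/4.
\end{equation}
By \eqref{eq:length}, we may take $N$ bounded in terms of $\ve$. Set $k_i=\lceil nb_i\rceil$, so that $k_i\leq k_{i+1}\leq2k_i$ and $k_N=m$.

\medskip
\noindent\textbf{Removing heavy strips.}
For $i<N$, let $\chi_i(x,y)=1$ if $Q_{m-k_i}(x)\times Q_{k_i}(y)$ contains a pin-good pair, and let $\chi_i(x,y)=0$ otherwise. Write $k=k_i$ and $l=k_{i+1}$. Fix $B\in\cD_{m-l}$ and $Q\in\cD_k$, and let
\[
G=\{x\in B:\chi_i(x,y_Q)=1\}.
\]
We claim that $G$ satisfies the hypothesis of Lemma \ref{lem:step} with $A=2^{n(c_i+4\eta)}$.

Suppose that a sector with vertex $y_Q$ and aperture $2^{k-m}$ meets $G$. Then there is a pin-good pair $(x',y')\in B\times Q$ with $x'$ within $O(2^{k-m})$ of the sector. Inside $B$, the sector stays within $O(2^{k-m})$ of the line through $x'$ and $y_Q$.

This line makes an angle $O(2^{-k})$ with $e(x',y')$. Across $B$, that angle causes a displacement $O(2^{l-m-k})$, which is $O(2^{k-m})$ because $l\leq2k$. So the part of the sector in $B$ is contained in $S_{m-k}(x',e(x',y'))$. The claim follows, for large $n$, from \eqref{eq:pingood} at the scales $m-l$ and $m-k$.

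\medskip
\noindent\textbf{The $L^2$ iteration.}
For $0\leq i\leq N$, let $M_i$ be the supremum, over Borel functions $w$ on $V$ with $|w|\leq1$, of
\[
\sum_{Q\in\cD_{k_i}}\int_{2^{m-1}}^{2^{m+1}}\int\Big|\int_{Q\cap Y_n}e^{ir|x-y|}w(y)\prod_{i\leq j<N}\chi_j(x,y)\,d\nu(y)\Big|^2d\mu(x)\,dr.
\]
If $j>i$, then $\chi_j(\cdot,y)$ is constant on each $B\in\cD_{m-k_{i+1}}$. We can therefore apply Lemma \ref{lem:step} for each $B$, $Q$ and $J$, with $\tau=w\prod_{j>i}\chi_j\cdot\nu|_{Q\cap Y_n}$. Summing, and noting that $|wh_\alpha|\leq1$, we obtain
\[
M_i\lesssim2^{n(c_i+4\eta)}M_{i+1}.
\]
At the last scale, \eqref{eq:profile} gives
\[
M_N\leq2^{m+1}\sum_{Q\in\cD_m}\nu(Q\cap Y_n)^2\lesssim2^{-nv(t)+\eta n}.
\]
By \eqref{eq:chain}, it follows that
\begin{equation}\label{eq:M0}
M_0\lesssim2^{n(-v(b_0)-\ve/4+(4N+1)\eta)}.
\end{equation}

\medskip
\noindent\textbf{Summing in $L^1$.}
For $Q\in\cD_{k_0}$, let $\sigma_{x,Q}$ be the image of $\prod_{j<N}\chi_j(x,\cdot)\,\nu|_{Q\cap Y_n}$ under $y\mapsto|x-y|$. Every $\chi_j$ equals $1$ on pin-good pairs. By Lemma \ref{lem:good}, the mass of $\sigma_x-\sum_Q\sigma_{x,Q}$ has negligible integral over $X_n$. The kernels of the $P_m$ are uniformly bounded in $L^1$, so we may discard this difference.

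The measure $\sigma_{x,Q}$ lives on an interval of length $2^{1-k_0}$. Use Cauchy--Schwarz on the triple of that interval and the decay of $\phi$ off it. This gives
\[
\|P_m\sigma_{x,Q}\|_1\lesssim2^{-k_0/2}\|P_m\sigma_{x,Q}\|_2+2^{k_0-m}\nu(Q).
\]
The last terms have negligible sum, since $m-k_0\geq\ve n/2-1$.

By \eqref{eq:profile}, at most $O(2^{k_0+nv(b_0)+\eta n})$ squares $Q$ meet $Y_n$. Cauchy--Schwarz, Plancherel's theorem and \eqref{eq:M0} now give
\[
\Big(\int\sum_Q2^{-k_0/2}\|P_m\sigma_{x,Q}\|_2\,d\mu(x)\Big)^2\lesssim2^{nv(b_0)+\eta n}M_0\lesssim2^{n(-\ve/4+(4N+2)\eta)}.
\]
This is negligible once $\eta$ is small in terms of $\ve$. \qed

\section{Partitions and the size of the gain}

We now bound $g$ from below. In this section $1<d\leq D\leq2$, and
\[
\gamma=d-1,\qquad c=D-1,\qquad T=T_1.
\]

\subsection{Two stopping scales}

\begin{lem}\label{lem:two}
For every $u\in\cF(d,D)$ there are $b,z\geq0$ such that $j=2b+z\leq1/2$,
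\[
T(j)=0,\qquad T(b)\leq z,
\]
and
\begin{equation}\label{eq:budget}
(1+\gamma)z+(2c-\gamma)j=(1+2c)z+(4c-2\gamma)b\leq c-\gamma.
\end{equation}
\end{lem}

\begin{proof}
Let $F(s)=u(1-s)$. This function is $1$-Lipschitz, and $\gamma(1-s)\leq F(s)\leq c(1-s)$. A step from $s$ to $s'$ costs $F(s')-\min_{[s,s']}F$. Let $j$ be the largest $s\in[0,1/2]$ such that $F\geq F(s)$ on $[s,2s]$. Then
\begin{equation}\label{eq:Fj}
F(j)\leq F(2j)\leq c(1-2j).
\end{equation}

We first show that $T(j)=0$. If $s\geq1/2$, the step from $s$ to $1$ is free, since $F(1)=0\leq F$. If $j<s<1/2$, let $s_1$ minimize $F$ on $[s,2s]$. Then $F(s_1)<F(s)$, and the step from $s$ to $s_1$ is free. If $s_1<1/2$, repeat this to obtain $s_2$. Since $F(s_2)<F(s_1)$, we have $s_2>2s$. We therefore reach $[1/2,1]$ in finitely many free steps. So $T=0$ on $(j,1]$, and $T(j)=0$ by continuity.

For $s\leq j$, put $h(s)=F(j)-\min_{[s,j]}F$. Let $s_0\in[0,j]$ be least such that $T\leq h$ on $[s_0,j]$. Let $a$ minimize $F$ on $[s_0,j]$. We claim that $a\geq2s_0$.

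Suppose instead that $a<2s_0$. From any $s\in[a/2,s_0]$ we can then step directly to $a$, which gives
\[
T(s)\leq F(a)-\min_{[s,a]}F+h(a)=F(j)-\min_{[s,j]}F=h(s).
\]
This contradicts the minimality of $s_0$, and proves the claim.

Set $z=F(j)-F(a)=h(s_0)$ and $b=(j-z)/2$. The Lipschitz bound gives $a\leq j-z$. Hence $b\geq a/2\geq s_0$, and $T(b)\leq T(s_0)\leq z$. Finally,
\[
F(j)=z+F(a)\geq z+\gamma(1-j+z).
\]
Combining this with \eqref{eq:Fj} proves \eqref{eq:budget}.
\end{proof}

Suppose now that $v$ also belongs to $\cF(d,D)$, and put $H=\min_{[0,1]}(v+T)$, so that $g(1)=v(1)-H$. Evaluating $v+T$ at $j$ and at $b$ gives
\begin{equation}\label{eq:H}
H\leq cz+2cb,\qquad H\leq z+cb.
\end{equation}

\subsection{The gain above the threshold}
The number $\theta(D)$ equals $1+c\tau_c$, where $\tau_c$ is the root in $(0,1)$ of
\[
q_c(\tau)=2-c-(7-3c)\tau+2(1-c)\tau^2=(2-7\tau+2\tau^2)-c(1-\tau)(1-2\tau).
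\]
The polynomial $q_c$ is decreasing on $[0,1]$. Its second form shows that
\begin{equation}\label{eq:tau}
\tau_c<\frac{7-\sqrt{33}}4<\frac13.
\end{equation}
Also, $2(1+c)^2q_c\big(\frac1{2+2c}\big)=-(1-c)(2+c-2c^2)$, which is negative for $c<1$. This is the inequality $\theta(D)<\frac32-\frac1{2D}$ stated in the introduction.

\begin{prop}\label{prop:threshold}
If $d>\theta(D)$, there is $\ve>0$ such that $g(1)\geq\ve$ for all $u,v\in\cF(d,D)$.
\end{prop}

\begin{proof}
Decreasing $d$ enlarges $\cF(d,D)$, so by \eqref{eq:tau} we may assume $\gamma\leq c/3$. Add the two inequalities in \eqref{eq:H} with the positive weights
\[
\frac{3-2c-2\gamma/c}{2-c}\qquad\text{and}\qquad\frac{2+2\gamma}{2-c}.
\]
The right side becomes $(1+2c)z+(4c-2\gamma)b$. By \eqref{eq:budget},
\[
H\leq\frac{c(2-c)(c-\gamma)}{5c-2c^2-2(1-c)\gamma}.
\]
This fraction is less than $\gamma$ exactly when $q_c(\gamma/c)<0$, that is, when $d>\theta(D)$. Since $v(1)\geq\gamma$, the proposition follows.
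\end{proof}

\subsection{The gain below the threshold}
When $d\leq\theta(D)$, the gain may vanish. It is still positive at any scale up to which $v$ has grown quickly enough.

\begin{prop}\label{prop:slope}
Suppose that $3\gamma\leq c$, and put $\Gamma=\frac{c-\gamma}{2+c-\gamma}$. For $u,v\in\cF(d,D)$, $0<t\leq1$ and $0\leq p\leq t$,
\[
g(t)\geq v(t)-v(p)-\Gamma(t-p).
\]
\end{prop}

\begin{proof}
The rescaling $u\mapsto u(t\,\cdot)/t$ preserves $\cF(d,D)$, so we may take $t=1$. Put $w=H-v(p)$. We must show that $w\leq\Gamma(1-p)$, or equivalently that
\[
L:=2w+(c-\gamma)(w+p)\leq c-\gamma.
\]
Note that $w\leq T(p)$, and that $w+\gamma p\leq H$. If $p\geq j$, then $w\leq0$ and we are done.

\medskip
\noindent\textbf{The case $b\leq p<j$.}
Here $w\leq T(p)\leq\min\{z,j-p\}$ and $w\leq H\leq cj$. Hence $L\leq z+cj+(c-\gamma)j$, which is at most $c-\gamma$ by \eqref{eq:budget}.

\medskip
\noindent\textbf{The case $p<b$.}
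Here $w\leq T(p)\leq z+b-p$. Let $Z=cb-(1-c)z$ be the difference of the two bounds in \eqref{eq:H}. Then $2H\leq(1+c)z+3cb-|Z|$, and
\begin{align*}
L&=2(w+\gamma p)+(c-3\gamma)(w+p)+2\gamma w\\
&\leq(1+c)z+3cb-|Z|+(c-3\gamma)(z+b)+2\gamma(z+cb)\\
&=(1+2c)z+(4c-2\gamma)b+\gamma\big((2c-1)b-z\big)-|Z|.
\end{align*}
We have $(2c-1)b-z\leq Z$ and $\gamma\leq1$, so the last two terms have nonpositive sum. Again \eqref{eq:budget} gives $L\leq c-\gamma$.
\end{proof}

\section{Length and dimension of pinned distance sets}

\subsection{From measures to sets}

\begin{lem}\label{lem:reduce}
Let $0<d_x\leq D_x\leq2$, $1<d_y\leq D_y\leq2$ and $d_x+d_y>2$. Let $X\subseteq\R^2$ satisfy $\dim_P(X)<D_x$, unless $D_x=2$. Let $Y$ be analytic with $\dim_H(Y)>d_y$, and with $\dim_P(Y)<D_y$ unless $D_y=2$.

Suppose that, for every admissible pair with these parameters, $|\Delta_x(\spt\nu)|>0$ for $\mu$-almost every $x$. Then
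\[
\dim_H\{x\in X:|\Delta_xY|=0\}\leq d_x.
\]
The same implication holds with the property of having positive length replaced by that of having Hausdorff dimension at least $s$.
\end{lem}

\begin{proof}
The set $Y$ is covered by countably many compact sets, each meeting $O(2^{D_yk})$ squares of $\cD_k$. Take a $d_y$-Frostman measure on a compact subset of $Y$. Restrict it to one of these sets which has positive mass, and normalize. We obtain a $(d_y,D_y)$-measure $\nu$ with support $Y'\subseteq Y$.

Similarly, $X$ lies in a countable union $X'$ of compact sets, each meeting $O(2^{D_xk})$ squares of $\cD_k$.

The length and the Hausdorff contents of the compact set $\Delta_xY'$ are upper semicontinuous in $x$. So the set of $x\in X'$ for which $\Delta_xY'$ lacks the required property is Borel. It contains the exceptional set of the lemma. If its dimension exceeded $d_x$, the construction above would give a $(d_x,D_x)$-measure $\mu$ supported in it.

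Neither measure has atoms. We can therefore find two dyadic squares of equal side length, at least $100$ side lengths apart, which have positive $\mu$-mass and positive $\nu$-mass respectively. Restricting, normalizing and dilating gives an admissible pair that contradicts the hypothesis.
\end{proof}

\subsection{Positive length}

\begin{prop}\label{prop:ac}
Let $(\mu,\nu)$ be admissible. Suppose that, for some $\ve>0$, we have $g(1)\geq\ve$ for all $u\in\cF(d_x,D_x)$ and $v\in\cF(d_y,D_y)$. Then, for $\mu$-almost every $x$, the image $\nu_x$ of $\nu$ under $y\mapsto|x-y|$ is absolutely continuous. In particular, $|\Delta_x(\spt\nu)|>0$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:profile} with $\eta=\eta_0(\ve)$, and make the resulting sets $Y_n$ disjoint. Theorem \ref{thm:proj} still applies to them, because its proof uses only that every point of $Y_n$ has profile $v$. Take $m=n$ and sum over the boundedly many pairs of profiles. We get
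\[
\int\|P_n\nu_x\|_1\,d\mu(x)\lesssim2^{-\rho n}
\]
for some $\rho>0$. Hence $\phi_0*\nu_x+\sum_{n\geq1}P_n\nu_x$ converges in $L^1$ for almost every $x$. Its sum is $\nu_x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}(a)]
Let $\theta(D)<d<\dim_H(Y)$. Choose $D'\in(D,2]$ with $\theta(D')<d$, or take $D'=2$ if $D=2$. Propositions \ref{prop:threshold} and \ref{prop:ac} verify the hypothesis of Lemma \ref{lem:reduce} for the parameters $(d,D',d,D')$. The exceptional set therefore has dimension at most $d$. Let $d$ decrease to $\theta(D)$.
\end{proof}

Corollary \ref{cor:linear} follows from \eqref{eq:tau}, since $\frac{7-\sqrt{33}}4\cdot\frac{7+\sqrt{33}}4=1$.

\subsection{Hausdorff dimension}
Fix an admissible pair with parameters $(d,D,d,D)$, and profiles $u,v$. For $k\leq n$ and $a\geq0$, we say that \emph{$\mathrm{Sp}(k,a)$ holds} if there is a Borel set $W\subseteq X_n\times Y_n$, with negligible complement in $X_n\times Y_n$, such that
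\[
\nu\{y\in W_x:|x-y|\in I\}\leq2^{an-k}
\]
for every $x$ and every dyadic interval $I$ of length $2^{-k}$. Here $W_x=\{y:(x,y)\in W\}$.

There are two ways to pass to a finer scale. The first crosses a range of positive gain with almost no loss.

\begin{lem}\label{lem:smooth}
Suppose that $\mathrm{Sp}(k,a)$ holds, $k\leq l\leq n$, and $g(m/n)\geq\ve$ for all $k<m\leq l$. If $\eta\leq\eta_0(\ve)$, then $\mathrm{Sp}(l,a+\eta)$ holds.
\end{lem}

\begin{proof}
Let $\sigma'_x$ be the part of $\sigma_x$ coming from $W_x$. Then $|\phi_k*\sigma'_x|\lesssim2^{an}$. By Theorem \ref{thm:proj},
\[
\phi_l*\sigma_x=\phi_k*\sigma'_x+f_x,
\]
where $\int_{X_n}\|f_x\|_1\,d\mu$ is negligible.

Let $\Omega_x$ be the union of the dyadic intervals $I$ of length $2^{-l}$ with $\sigma_x(I)>2^{(a+\eta)n-l}$. Then $|\Omega_x|\leq2^{-(a+\eta)n}$.

Fix a nonnegative Schwartz function which is at least $1$ on $[0,1]$ and has Fourier support in $[-1,1]$. Rescale it to each of these intervals, and let $\psi_x$ be the sum. Then $\mathbf 1_{\Omega_x}\leq\psi_x\lesssim1$, $\int\psi_x\lesssim|\Omega_x|$, and $\psi_x*\phi_l=\psi_x$. Consequently
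\[
\sigma_x(\Omega_x)\leq\int\psi_x\cdot(\phi_l*\sigma_x)\lesssim2^{-\eta n}+\|f_x\|_1.
\]
The set $\{(x,y)\in X_n\times Y_n:|x-y|\notin\Omega_x\}$ witnesses $\mathrm{Sp}(l,a+\eta)$.
\end{proof}

The second is the linearization step used in \cite{KS} and, in effective form, in \cite{Stull,FS}.

\begin{lem}\label{lem:linear}
If $\mathrm{Sp}(k,a)$ holds and $k\leq l\leq\min\{2k,n\}$, then
\[
\mathrm{Sp}(l,\,a+\dr_v[k/n,l/n]+5\eta)
\]
holds.
\end{lem}

\begin{proof}
Remove from $W$ the pairs which are not source-good. Also remove those with $\nu(W_x\cap Q_k(y))<2^{-\eta n}\nu(Q_k(y))$. The removed set is negligible. Call the remainder $W'$.

Fix $x$ and an interval $I$ of length $2^{-l}$. Suppose that $Q\in\cD_k$ contains some $y\in W'_x$ with $|x-y|\in I$. For $y'\in Q$,
\[
|x-y'|=|x-y|+e(x,y)\cdot(y'-y)+O(2^{-2k}).
\]
Since $l\leq2k$, the set $\{y'\in Q:|x-y'|\in I\}$ lies in $S_l(y,e(x,y)^\perp)$. By \eqref{eq:sourcegood}, its measure is at most
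\[
2^{k-l+n\dr_v[k/n,l/n]+4\eta n}\,\nu(W_x\cap Q).
\]
All distances from $x$ to such squares $Q$ lie in one interval of length $O(2^{-k})$. So the masses $\nu(W_x\cap Q)$ sum to $O(2^{an-k})$, and the lemma follows.
\end{proof}

\begin{prop}\label{prop:dim}
For an admissible pair with parameters $(d,D,d,D)$, we have
\[
\dim_H(\Delta_x(\spt\nu))\geq s(d,D)
\]
for $\mu$-almost every $x$.
\end{prop}

\begin{proof}
We keep the notation of Section 4. If $3\gamma>c$, then $d>\theta(D)$ by \eqref{eq:tau}, and the distance set has positive length. So assume $3\gamma\leq c$.

For fixed profiles $u,v$, put
\[
K(t)=\frac{\Gamma t-v(t)}{1+\Gamma},\qquad K^*(t)=\max_{[0,t]}K.
\]
Both functions are $1$-Lipschitz, and $K^*\geq0$. We need three facts.
\begin{enumerate}
\item[(i)] $g\geq K^*-K$, by Proposition \ref{prop:slope}.
\item[(ii)] $K(t)+v(t)=\frac\Gamma{1+\Gamma}(t+v(t))$ is nondecreasing. Therefore $\dr_v[t,t']\leq K^*(t')-K(t)$.
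\item[(iii)] $K^*(1)\leq\max\{0,1-\frac d{1+\Gamma}\}=1-s(d,D)$, because $v(t)\geq\gamma t$.
\end{enumerate}

Fix an integer $N\geq1$, let $\ve=2^{-N}/N$, and take $\eta\leq\min\{\eta_0(\ve),\ve/6\}$. Let $n$ be a large multiple of $2^N$. We claim that, for $2k\leq n$,
\begin{equation}\label{eq:double}
\mathrm{Sp}(k,a)\ \Longrightarrow\ \mathrm{Sp}\big(2k,\ a+K^*(2k/n)-K^*(k/n)+3\ve\big).
\end{equation}

Let $l$ be the largest integer in $[k,2k]$ such that $(K^*-K)(m/n)\geq\ve$ for all $k<m\leq l$. By (i) and Lemma \ref{lem:smooth}, $\mathrm{Sp}(l,a+\eta)$ holds. If $l=2k$, this proves \eqref{eq:double}.

Otherwise $K^*-K<\ve$ at $(l+1)/n$, and so $K^*-K<2\ve$ at $l/n$. By (ii),
\[
\dr_v[l/n,2k/n]\leq K^*(2k/n)-K^*(k/n)+2\ve.
\]
Now Lemma \ref{lem:linear} gives \eqref{eq:double}.

The statement $\mathrm{Sp}(2^{-N}n,2^{-N})$ is trivially true. Apply \eqref{eq:double} $N$ times and use (iii). We obtain $\mathrm{Sp}(n,1-s')$, where $s'=s(d,D)-2^{2-N}$.

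Take the union of the witnessing sets over the finitely many pairs of profiles from Lemma \ref{lem:profile}. This is a set $W^n\subseteq U\times V$ with negligible complement, and
\[
\nu\{y\in W^n_x:|x-y|\in I\}\lesssim2^{-s'n}\qquad\text{whenever }|I|=2^{-n}.
\]
By the Borel--Cantelli lemma and Fubini's theorem, for almost every $x$ there is an $n_0$ such that the intersection of the sets $W^n_x$, over multiples $n\geq n_0$ of $2^N$, has positive $\nu$-measure. Restrict $\nu$ to that intersection. Its image under $y\mapsto|x-y|$ gives mass $O(|I|^{s'})$ to all short intervals $I$. The mass distribution principle yields $\dim_H(\Delta_x(\spt\nu))\geq s'$. Let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}(b)]
Let $1<d'<d$. Let $D<D'\leq2$, or $D'=2$ if $D=2$. By Proposition \ref{prop:dim} and Lemma \ref{lem:reduce}, $\dim_H(\Delta_xY)\geq s(d',D')$ for all $x\in X$ outside a set of dimension at most $d'$. Let $(d',D')\to(d,D)$ along a sequence, and take the union of the exceptional sets.
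\end{proof}

\section{Semi-regularity of only one set}

Both remaining theorems follow from Proposition \ref{prop:ac} and Lemma \ref{lem:reduce}, once $g(1)$ is bounded below uniformly in the profiles.

\begin{proof}[Proof of Theorem \ref{thm:Y}]
Let $2+D-2d<d_x<1$ and $D_x=2$. Choose $1<d_y<d$ and $D\leq D_y\leq2$, with $D_y>D$ unless $D=2$, such that $d_x>2+D_y-2d_y$. In particular $d_x+d_y>2$.

Any $u\in\cF(d_x,2)$ satisfies $u(t)\geq(d_x-1)t$. The single step from $1/2$ to $1$ therefore shows that $T_1(1/2)\leq(1-d_x)/2$. For $v\in\cF(d_y,D_y)$, we get
\[
g(1)\geq d_y-1-\frac{D_y-1}2-\frac{1-d_x}2=\frac{d_x-(2+D_y-2d_y)}2>0.
\]
So the exceptional set has dimension at most $d_x$. Let $d_x$ decrease to $2+D-2d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:X}]
The hypothesis on $\dim_H(Y)$ is strict. By increasing $D$ slightly, we may assume that $\dim_P(X)<D$ or $D=2$. Put
\[
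\kappa=\frac{D-d}{\min\{2D-1,\ 4D-2d-2\}},
\]
and choose $d_y$ with $1+\kappa<d_y<\dim_H(Y)$. We use the parameters $(d,D,d_y,2)$.

Given $u\in\cF(d,D)$, take $b$ and $z$ from Lemma \ref{lem:two}. Then \eqref{eq:budget} implies $b+z\leq\kappa$. Every $v\in\cF(d_y,2)$ satisfies $v(b)\leq b$, and hence
\[
g(1)\geq v(1)-v(b)-T_1(b)\geq d_y-1-\kappa>0.\qedhere
\]
\end{proof}

\end{document}
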